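\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Hy{\mathbb{H}}
\newcommand\eps{\varepsilon}
\newcommand\be{\mathbf{e}}
\newcommand\bn{\mathbf{n}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}
\newcommand\tO{\widetilde{O}}

\begin{document}

\title[Blowup for two-component supercritical NLW]{Finite time blowup for two-component defocusing wave systems in the whole supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave system $\Box u=(\nabla F)(u)$ for a field $u\colon\R^{1+d}\to\R^m$, where the smooth potential $F$ is positive away from the origin and homogeneous of order $p+1$ outside of the unit ball. Tao showed that for $d=3$, $p>5$ and $m\ge40$ some such system has a smooth solution that blows up in finite time. We prove this for every $d\ge3$, every energy-supercritical exponent $p>1+\frac4{d-2}$, and every $m\ge2$. The solution is radial, and discretely self-similar in a backward light cone. In the same range of $d$ and $p$ we also obtain blowup for a single real equation, with a positive potential that is homogeneous under a discrete group of dilations. The proof fits the potential to a Lorentz-invariant focusing wave, and uses finitely many modes of the perturbation to restart this wave about a new vertex at a much smaller scale.
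\end{abstract}

\maketitle

\section{Introduction}

We use the terminology of Tao \cite{tao}. A \emph{potential} is a function $F\colon\R^m\to\R$ that is smooth on $\R^m\setminus\{0\}$. It is a \emph{smooth potential} if it is smooth on all of $\R^m$, and it is \emph{defocusing} if $F(v)>0$ for $v\ne0$. It is \emph{homogeneous of order $p+1$} if
\begin{equation}\label{homog}
F(\lambda v)=\lambda^{p+1}F(v)
\end{equation}
for all $\lambda>0$ and all $v$. We add the words \emph{outside of the unit ball} if \eqref{homog} is required only for $\lambda\ge1$ and $|v|\ge1$. Our subject is the Cauchy problem for
\begin{equation}\label{nlw}
\Box u=(\nabla F)(u),\qquad \Box:=-\partial_t^2+\Delta_x,\qquad u\colon\R^{1+d}\to\R^m.
\end{equation}

The conserved energy $\int\frac12|\nabla_{t,x}u|^2+F(u)\,dx$ is non-negative when $F$ is defocusing. For $d\ge3$ and $p\le1+\frac4{d-2}$ it leads to global regularity, at least in low dimensions \cite{jorgens,struwe,grillakis,ss}; see \cite[\S1]{tao} for systems with $d\le7$. In the \emph{energy-supercritical} range $p>1+\frac4{d-2}$, the first defocusing blowup was found by Tao \cite{tao}, for $d=3$, $p>5$ and a specially designed potential on $\R^{40}$. The large number of components comes from the Nash embedding theorem. Tao expected the result to extend to all supercritical exponents in higher dimensions, with $m$ growing quadratically in $d$, and raised the problem of lowering $m$.

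Later work has concentrated on the pure power $F(v)=|v|^{p+1}/(p+1)$. Following the implosion mechanism that Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs} found for the Schr\"odinger equation, Shao, Wei and Zhang \cite{swz} obtained complex-valued blowup (so $m=2$) for odd $p\ge29$ when $d=4$, and for odd $p\ge17$ when $d\ge5$. Buckmaster and Chen \cite{bc} treated $(d,p)=(4,7)$. Real-valued blowup was proved, with computer assistance, by Cadiot, Ionescu and Palasek \cite{cip} for $p=3,5,7$ in dimensions $d\ge9,7,6$ respectively; their solutions are discretely self-similar. Shao, Wei and Zhang \cite{swz2} then treated $d\ge4$ and all large odd $p$. These results do not reach $d=3$, or exponents close to the critical one.

Our main result covers the whole supercritical range with two components.

\begin{theorem}[Finite time blowup]\label{main}
Let $d\ge3$, $p>1+\frac4{d-2}$ and $m\ge2$. There is a defocusing smooth potential $F\colon\R^m\to\R$, homogeneous of order $p+1$ outside of the unit ball, for which \eqref{nlw} has smooth, compactly supported, radial initial data admitting no global smooth solution.
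\end{theorem}

The exponent $p$ need not be an integer. The only value of $m$ left out is $m=1$, where homogeneity forces $F$ to be a pure power on each of the half-lines $\pm v\ge1$. We do not settle that case. We can, however, treat one real equation if \eqref{homog} is imposed for a single $\lambda$.

\begin{theorem}[Scalar blowup]\label{scalar}
Let $d\ge3$ and $p>1+\frac4{d-2}$. There are $\lambda>1$ and an even defocusing smooth potential $F\colon\R\to\R$, obeying $F(\lambda v)=\lambda^{p+1}F(v)$ for $|v|\ge1$, for which \eqref{nlw} has smooth, compactly supported initial data admitting no global smooth solution.
\end{theorem}

For $|v|\ge1$ this potential is comparable to $|v|^{p+1}$, and $F^{(i)}(v)=O_i(|v|^{p+1-i})$ for every $i$. So a proof of global regularity for the scalar pure power equation in three dimensions would have to use more than positivity of the potential and these bounds. The potential in Theorem \ref{scalar} is not monotone in $|v|$. In Theorem \ref{main}, by contrast, $v\cdot\nabla F=(p+1)F>0$ outside of the unit ball.

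We now describe the method informally. Throughout the paper,
\begin{equation}\label{exps}
a:=\frac2{p-1},\qquad n:=d-1,\qquad \kappa:=\frac{d-2}2-a,\qquad p_0:=n(p-1)-2.
\end{equation}
Supercriticality means $\kappa>0$; it implies $n>2a$ and $p_0>0$. From \cite{tao} we take the reduction to a discretely self-similar solution in a cone, and the idea of fitting the potential to the field. When $m=2$ the potential is determined by one function of an angle, so it cannot be fitted to a general field. We fit it instead to functions of $\tau=\sqrt{t^2-|x|^2}$, for which \eqref{nlw} is an ordinary differential equation. The free wave $\tau^{-n}$ grows faster than the self-similar rate, but is singular on the whole light cone. We therefore create a truncated copy of it, let it focus, and use it to create the next copy. One cycle has four parts.

\begin{enumerate}
\item \emph{The drop.} Near the origin $u$ is close to $\be_1=(1,0)$, and the level sets of its polar angle are close to hyperboloids. The potential falls steeply by about $\gamma^2$ at one angle. The field crosses this angle at $\tau\approx\tau_0$, out to radius $L$, and the energy released becomes a multiple of $\tau^{-n}\be_2$.
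\item \emph{Focusing.} This pulse focuses to the scale $\delta=\tau_0^2/L$. Its energy is about $\gamma^2L^d$, while the self-similar amplitude $\delta^{-a}$ costs energy $\delta^{2\kappa}$. As $\kappa>0$ and $L$ is a small power of $\delta$, we can take $\gamma$ very small.
\item \emph{Reflection.} A wall in the potential turns the pulse towards $-\be_1$.
\item \emph{Recentring.} Small deviations from Lorentz invariance leave the wall with a component transverse to $-\be_1$. We tune finitely many of them so that the level sets of the angle become, to high order, hyperboloids about a new vertex.
\end{enumerate}

The cycle is closed by Schauder's fixed point theorem. The release of potential energy along a hyperboloid is suggested by false vacuum decay \cite{coleman}. Energy estimates on hyperboloids go back to Klainerman \cite{klainerman}, and the topological selection of finitely many modes is a standard device in blowup problems; see for instance \cite{mz}.

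\section{Reduction to a discretely self-similar solution}\label{reduct}

We write $X=(t,x)$ and $\Gamma:=\{(t,x):t<0,\ |x|\le-t\}$.

\begin{theorem}[First reduction]\label{main-2}
Let $d\ge3$ and $\kappa>0$. There exist an even defocusing potential $F$ on $\R^2$, homogeneous of order $p+1$, a number $0<\mu<1$, and a smooth radial solution $u\colon\Gamma\to\R^2\setminus\{0\}$ of \eqref{nlw} such that
\begin{equation}\label{dss}
u(\mu X)=-\mu^{-a}u(X).
\end{equation}
\end{theorem}

This implies Theorem \ref{main} by the argument of \cite[\S2]{tao}. If $m>2$, write $v=(v',v'')\in\R^2\times\R^{m-2}$ and use the potential $\chi F(v')+(1-\chi)|v|^{p+1}$. Here $0\le\chi\le1$ is a smooth function of $|v''|^2/|v|^2$, equal to $1$ near $0$ and to $0$ near $1$, so that $(u,0)$ is a solution. By \eqref{dss} we have $|u|\ge c|t|^{-a}$, so $|u|>1$ for $t_0\le t<0$ if $t_0$ is close to $0$. We may therefore replace $F$ inside the unit ball by a smooth defocusing potential. Extend the data of $u$ at time $t_0$ to smooth, radial, compactly supported functions. By finite speed of propagation, a global smooth solution with these data would equal $u$ on $\Gamma\cap\{t\ge t_0\}$, and so be unbounded near the origin.

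Next, it is enough to construct a solution of finite regularity.

\begin{theorem}[Second reduction]\label{main-3}
The conclusion of Theorem \ref{main-2} holds with $u$ defined on a wider cone $\{t<0,\ |x|<(1+2\eps)|t|\}$, but only assumed to lie in $H^k_{\mathrm{loc}}$ there, for some $\eps>0$ and some integer $k>d+2$.
\end{theorem}

We will use the following \emph{trace estimate}. If $f\in H^k$ and $\Box f\in H^{k-1}$ on an open set, then these norms control the $H^k\times H^{k-1}$ norm of the Cauchy data of $f$ on any compact piece of a spacelike hypersurface in that set. It follows by applying the energy inequality to a cutoff of $f$.

To deduce Theorem \ref{main-2}, put $u_h(t,x):=u(t,x+h)-u(t,x)$ for small $h\in\R^d$, and
$$ \mathcal E(h):=\|\nabla_x^{k-1}\nabla_{t,x}u_h(-1)\|_{L^2(|x|\le1+\eps)}. $$
By the trace estimate $\mathcal E$ is bounded. Apply the energy inequality to $u_{\mu h}$ on $\{-1\le t\le-\mu,\ |x|\le|t|+\eps\mu\}$. Since $\nabla F(u)$ is bounded in $H^k$ on the time slices, the source is $O(|h|)$ in $H^{k-1}$. Using \eqref{dss} on the top slice, we get
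$$ \mathcal E(h)\le\mu^{k+a-d/2}\bigl(\mathcal E(\mu h)+C|h|\bigr). $$
Iteration gives $\mathcal E(h)=O(|h|)$, so the data at $t=-1$ lie in $H^{k+1}\times H^k$ for $|x|<1+\eps$. By persistence of regularity and \eqref{dss}, $u\in H^{k+1}_{\mathrm{loc}}$ on $\{|x|<(1+\eps)|t|\}$. We repeat this, halving $\eps$ each time, and conclude that $u$ is smooth on $\Gamma$.

Sections \ref{hyp}--\ref{close} prove Theorem \ref{main-3}.

\section{Waves on hyperboloids}\label{hyp}

Inside $\Gamma$ write $t=-\tau\cosh y$ and $|x|=\tau\sinh y$. Each level set of $\tau$ is a copy of hyperbolic space $\Hy^d$, with radial variable $y$ and Laplacian $\Delta$. If $s=-\log\tau+\text{const}$, then
\begin{equation}\label{box}
-\tau^2\Box=\partial_s^2-n\partial_s-\Delta.
\end{equation}
For a function $b$ of one variable $z$, let $\cW b$ be the radial free wave
$$ (\cW b)(t,x):=\frac1{|S^{d-1}|}\int_{S^{d-1}}b(-t+x\cdot\omega)\,d\omega, $$
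which equals $b(-t)$ on the time axis. Let $Y_j$ be the smooth radial solution of $\Delta Y_j=\lambda_jY_j$ with $Y_j(0)=1$, where $\lambda_j:=j(j+n)$. By homogeneity and \eqref{box},
\begin{equation}\label{modes}
P_j:=\cW[z^j]=\tau^jY_j,\qquad \cW[z^{-n-j}]=\tau^{-n-j}Y_j\qquad(j=0,1,2,\dots).
\end{equation}
The $P_j$ span the radial polynomial free waves, and $P_j$ is comparable to $|t|^j$ on $\Gamma$. The function $Y_j$ and its covariant derivatives are $O(e^{jy})$.

Fix an \emph{odd} integer $J\ge3$ and an integer $k$ with
\begin{equation}\label{Jk}
\kappa>\frac d{2(J-1)},\qquad k:=(d+1)(J+2).
\end{equation}
Our small parameter is $\delta>0$, and $o(1)$ refers to $\delta\to0$. Put
$$ \ell:=\log(1/\delta),\qquad \rho:=e^{-\sqrt\ell}. $$
Constants in $O$, $\lesssim$ and $\asymp$ are independent of $\delta$. We write $A\lessapprox B$ or $A=\tO(B)$ if $|A|\lesssim\ell^CB$ for some constant $C$. A quantity is \emph{negligible} if it is $O(\delta^c)$ for some $c>0$. Thus $\tO(\rho)=o(1)$, and negligible quantities are smaller than every power of $\rho$.

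Let $L$ be a scale such that $L$ and $\delta/L$ are negligible, and put $\tau_0:=\sqrt{L\delta}$. We work in the region
$$ \cD:=\{\delta/3\le\tau\le\tau_0,\ \tau e^{-y}\ge\delta/10\}. $$
Since $\tau e^{-y}=-t-|x|$, its lateral boundary is null. Its slices $\Sigma(\tau)$ are balls in $\Hy^d$ of radius at least $1$, and $\cD$ lies in the domain of dependence of $\Sigma(\tau_0)$. For $f$ on a slice $\Sigma$, let $\|f\|_i$ be the supremum of $\|f\|_{H^i(B\cap\Sigma)}$ over unit balls $B\subset\Hy^d$, and let
$$ \|f\|_\cH:=\|f\|_k+\|\partial_sf\|_{k-1}. $$
The slices have uniformly bounded geometry, so the usual extension, product and composition estimates hold with uniform constants. \emph{For functions on a slice, $O$ and $\tO$ refer to $\|\cdot\|_\cH$ unless we say otherwise.} For example, for $j\le J$ we have on every slice
\begin{equation}\label{sizes}
\tau_0^jY_j=O(L^j),\qquad P_j=O(L^j),\qquad (\delta/\tau)^jY_j=O(1).
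\end{equation}

\begin{lemma}[Linear estimates]\label{linear}
Let $s_0\le s_1$ correspond to slices of $\cD$.

{\rm(i)} Suppose $f_{ss}-nf_s-\Delta f+V(s)f=E$, where the matrix $V(s)$ is $O(e^{p_0s})$ and vanishes for $s$ larger than a constant. Then
$$ e^{-ns_1}\|f(s_1)\|_\cH\lessapprox e^{-ns_0}\|f(s_0)\|_\cH+\int_{s_0}^{s_1}e^{-ns}\|E(s)\|_{k-1}\,ds. $$

{\rm(ii)} Suppose $f_{ss}+D(s)f_s-\Delta f+d\,f=E$, where $D(s)\ge-(d+1)$ and $s_1-s_0\le1$. Then, uniformly in $D$,
$$ \|f(s_1)\|_\cH\lesssim\|f(s_0)\|_\cH+\int_{s_0}^{s_1}\|E(s)\|_{k-1}\,ds. $$
\end{lemma}

\begin{proof}
By Duhamel's formula we may take $E=0$. To estimate $f(s_1)$ on a unit ball, extend the data to $\Hy^d$ and cut them off to the concentric ball of radius $S+2$, where $S=s_1-s_0$. This is allowed by finite speed of propagation. That ball has volume $O(e^{nS})$, so the new data have $H^k\times H^{k-1}(\Hy^d)$ norm $\lesssim e^{nS/2}\|f(s_0)\|_\cH$.

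Part (ii) now follows from the energy identity, after commuting with powers of $1-\Delta$. For (i) with $V=0$, the function $\tilde f=e^{-ns/2}f$ solves $\tilde f_{ss}=(\Delta+n^2/4)\tilde f$. Since $\Delta\le-n^2/4$ on $L^2(\Hy^d)$, the spectral theorem shows that its Sobolev norms grow by at most $O(1+S)$. This gives (i) with constant $O(1+S)=O(\ell)$. For general $V$ we have $\int(1+|s|)|V(s)|\,ds\lesssim1$. Gronwall's inequality then gives the claim up to the end of the support of $V$, and afterwards the case $V=0$ applies.
\end{proof}

\begin{lemma}[Taylor remainders]\label{taylor}
Assume $L^J\lesssim\tau_0^2$. Suppose that $\|E\|_{H^k}+\|\Box E\|_{H^{k-1}}\lesssim1$ on a fixed spacetime ball about the origin, and that the Taylor polynomial of $E$ of degree $J$ at the origin vanishes. Then $\|E\|_\cH\lesssim L^{J+1}$ on $\Sigma(\tau_0)$.
\end{lemma}

\begin{proof}
Each point of $\Sigma(\tau_0)$ is the image of $(-1,0)$ under a map $\cL$ which is $\tau_0$ times a Lorentz boost. This map has norm $O(L)$ and determinant $\tau_0^{d+1}$. Consider $E\circ\cL$ on a fixed bounded set. Its derivatives of order at most $k-d-2$ are $O(L^{J+1})$ pointwise, by Sobolev embedding and Taylor's theorem. The remaining derivatives of order at most $k$ have $L^2$ norm
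$$ \lesssim L^{k-d-1}\tau_0^{-(d+1)/2}\lesssim L^{(d+1)(J+1-J/4)}\le L^{J+1}. $$
In the same way $(\Box E)\circ\cL$ is $O(L^{J-1})$ in $H^{k-1}$. As $\tau_0\le L$, the function $\Box(E\circ\cL)=\tau_0^2(\Box E)\circ\cL$ is $O(L^{J+1})$ in $H^{k-1}$. Now apply the trace estimate on the unit hyperboloid.
\end{proof}

\section{Reflecting the pulse}\label{wall}

This section concerns ordinary differential equations and does not involve $\delta$. Solutions with prescribed behaviour as $s\to-\infty$ are obtained by contraction in the corresponding integral equation, using $p_0>0$, and their asymptotics may be differentiated.

\begin{lemma}\label{bounce}
Let $\zeta$ solve $\zeta''-n\zeta'=-e^{-2s}\zeta_+^p$ with $\zeta\sim e^{ns}$ as $s\to-\infty$, and put $V:=pe^{-2s}\zeta_+^{p-1}$. For real $j>1$ let $\psi$ solve
\begin{equation}\label{jost}
\psi''-n\psi'-\lambda_j\psi+V\psi=0
\end{equation}
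with $\psi\sim e^{(n+j)s}$ as $s\to-\infty$. Then $\zeta$ has exactly one zero $s_*$, and for $s\ge s_*$
$$ \zeta=-Re^{ns}+\mathrm{const},\qquad \psi=R_je^{(n+j)s}+\mathrm{const}\cdot e^{-js}, $$
where $R>0$ and $R+R_j>0$.
\end{lemma}

\begin{proof}
As long as $\zeta>0$, put $\Theta:=e^{-as}\zeta$ and $\Lambda:=\zeta'/\zeta=a+\Theta'/\Theta$. The quantity
$$ \tfrac12(\Theta')^2-\tfrac12a(n-a)\Theta^2+\tfrac1{p+1}\Theta^{p+1} $$
has derivative $(n-2a)(\Theta')^2$ and vanishes at $-\infty$, so it is positive and increasing. Hence
\begin{equation}\label{ric}
\Lambda'=n\Lambda-\Lambda^2-\Theta^{p-1}<(n-2a)(\Lambda-a)-\tfrac{p-1}{p+1}\Theta^{p-1}.
\end{equation}
Near $-\infty$ we have $\Lambda'\sim-\frac{p_0}{p_0+n}e^{p_0s}<0$. At a first zero of $\Lambda'$ we would have $0\le\Lambda''=-(p-1)(\Lambda-a)\Theta^{p-1}$, so $\Lambda\le a$, contradicting \eqref{ric}. Thus $\Lambda$ is strictly decreasing, and $\zeta$ is log-concave while it is positive.

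Suppose $\zeta$ had no zero. Then $\Lambda\ge0$ throughout, since otherwise $\Lambda'\le-\Lambda^2$ forces $\Lambda$ to blow up. So $\Lambda$ has a limit. Whether this limit is less than, equal to, or greater than $a$, the right side of \eqref{ric} is eventually bounded above by a negative constant; in the last two cases $\Theta$ increases, and in the last it tends to infinity. This is impossible. So $\zeta$ has a first zero $s_*$, which is simple. The equation is free afterwards, which gives the stated formulae and $R>0$. Also $\zeta'$ has exactly one zero.

Let $e^{-js}\chi$ be the solution of \eqref{jost} with $\chi=1$ for $s\ge s_*$. With $c:=n+2j$ we have $\chi''-c\chi'+V\chi=0$, so
$$ \chi'(s)=\int_s^\infty e^{-c(s'-s)}V\chi\,ds'. $$
Constancy of the weighted Wronskian gives $\chi(-\infty)=R_j$. In particular $R_j$ is continuous in $j$ and tends to $1$ as $j\to\infty$. It therefore suffices to show that $R+R_j\ne0$ for $j>1$.

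The function $e^s\zeta'$ solves \eqref{jost} with $\lambda_1$ in place of $\lambda_j$. By Sturm comparison it vanishes between any two zeros of $\chi$. It also vanishes after the last zero of $\chi$, because the Wronskian of $e^s\zeta'$ and $e^{-js}\chi$, weighted by $e^{-ns}$, is $O(e^{(1-j)s})$ at $+\infty$. So $\chi$ has at most one zero.

The functions $\zeta_0:=e^{-ns}\zeta$ and $\zeta_1:=e^{-ns}\zeta'/n$ both run from $1$ to $-R$. Put
$$ f_1:=-n\zeta_1'=e^{-(n+2)s}\zeta_+^p,\qquad f_0(s):=-\zeta_0'(s)=\int_0^\infty e^{-ns'}f_1(s-s')\,ds'>0. $$
Then $\zeta_1''+(n+2)\zeta_1'+V\zeta_1=0$, $\zeta_0''+n\zeta_0'=-f_1$ and $V\zeta_0=pf_1$. Integration by parts gives $\int\chi(\zeta_i''+c\zeta_i'+V\zeta_i)=-c(R+R_j)$ for $i=0,1$. With $I_i:=\int\chi f_i$, this says
$$ c(R+R_j)=\frac{2(j-1)}nI_1=2jI_0-(p-1)I_1. $$
Suppose $R+R_j=0$. Then $I_0=I_1=0$, so $\chi$ changes from negative to positive at some $s_0<s_*$. Since $f_1$ is log-concave on $(-\infty,s_*)$, the formula for $f_0$ shows that $f_1/f_0$ is non-increasing. Let $r_0>0$ be its value at $s_0$. Then $\chi(r_0f_0-f_1)$ is non-negative, and positive for $s>s_*$. This contradicts $r_0I_0-I_1=0$.
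\end{proof}

\begin{proposition}[The wall]\label{wallprop}
There are constants $\beta>0$, $s_\sharp$, and a potential $F_0\ge0$ on $\R^2$, homogeneous of order $p+1$ and supported at polar angles in a compact subset of $(0,\pi)$, with the following properties. Let $F_\varphi$ be its rotation through a small angle $\varphi$, and let $U$ and $\Psi_j$ $(2\le j\le J)$ solve
\begin{gather*}
U''-nU'=-e^{-2s}\nabla F_\varphi(U),\\
\Psi_j''-n\Psi_j'-\lambda_j\Psi_j=-e^{-2s}\nabla^2F_\varphi(U)\Psi_j,
\end{gather*}
with $e^{-ns}U$ and $e^{-(n+j)s}\Psi_j$ equal to $\beta\be_2+O(e^{p_0s})$ as $s\to-\infty$.

{\rm(i)} We have $|U|\asymp e^{ns}$. For $s\le s_\sharp$ the angle of $U$ stays in a compact subset of $(0,\pi)$. For $s\ge s_\sharp$ it lies in $[3\pi/4,\pi+O(|\varphi|)]$ and stays a positive distance from the angular support of $F_\varphi$, and
$$ U=A+Be^{ns},\qquad \Psi_j=A_je^{-js}+B_je^{(n+j)s}, $$
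with coefficients depending smoothly on $\varphi$.

{\rm(ii)} At $\varphi=0$ we have
$$ B=-\be_1,\qquad \partial_\varphi B\cdot\be_2\ne0,\qquad A_*:=A\cdot\be_2>0,\qquad m_j:=B_j\cdot\be_2>0. $$
\end{proposition}

\begin{proof}
First take $\beta=1$ and the $C^2$ function $(u\cdot\bn)_+^{p+1}/(p+1)$, where $\bn=(\cos\phi,\sin\phi)$ and $0<\phi<\pi/2$. The component along $\bn^\perp=(-\sin\phi,\cos\phi)$ is then free. The component along $\bn$ is described by Lemma \ref{bounce}, up to the symmetry $\zeta\mapsto e^{-as_0}\zeta(\cdot+s_0)$. Hence
$$ B=-R\sin\phi\,\bn+\cos\phi\,\bn^\perp,\qquad B_j=R_j\sin\phi\,\bn+\cos\phi\,\bn^\perp. $$
The function $B\cdot\be_2=\cos^2\phi-R\sin^2\phi$ has a simple zero in $(0,\pi/2)$. There $B$ is a negative multiple of $\be_1$, and $B_j\cdot\be_2=(R+R_j)\sin^2\phi>0$. As $\zeta_0$ is strictly decreasing, $e^{-ns}U$ moves along the open segment from $\be_2$ to $B$. In particular $A\cdot\be_2>0$.

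The trajectory only visits angles in $(\pi/2,\pi)$, so we may cut the potential off at angles below $\pi/4$. It already vanishes at angles in $[\phi+\pi/2,\pi]$. Now mollify it in the angle. This is a small change in $C^2$ on the unit circle, so it changes $e^{-ns}U$, $A$, $B$, $\partial_\phi B$ and the finitely many $B_j$ only slightly. A small change of $\phi$ restores $B\cdot\be_2=0$. Finally we normalise $|B|=1$ using the scaling symmetry, which fixes $\beta$, and take $s_\sharp$ large.
\end{proof}

\section{Constructing the potential}\label{pot}

\subsection{Selection of the profile on the time axis}\label{axis}

Let $\cJ:=\{0,2,3,\dots,J\}$. After the reflection, the second component of $u$ will be close to a multiple of $(\cW b)(X/\delta)$, where
\begin{equation}\label{bdef}
b(z):=A_*+\sum_{j\in\cJ}c_jz^{-n-j}.
\end{equation}
The index $j=1$ is absent because that mode is a time translation of the pulse. We want $b$ to have a zero of order $J$. The function
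$$ b^*(z):=C\int_{1/z}^1x^{n-1}(1-x)^{J-1}(1+(J-1)x)\,dx, $$
with $C>0$ chosen so that $b^*(\infty)=A_*$, has the form \eqref{bdef}; call its coefficients $c_j^*$. It is strictly increasing and has a zero of order exactly $J$ at $z=1$. Since $J$ is odd, $c_J^*<0$. Thus
$$ \nu^*:=-\frac{(b^*)^{(J)}(1)}{J!\,c_J^*}>0. $$

For $\xi=((c_j)_{j\in\cJ},\vartheta)\in\R^{J+1}$ near $\xi^*:=((c_j^*),1)$, define
\begin{equation}\label{Gdef}
G_j(\xi):=\vartheta^{n(a+j)/a}\,\frac{b^{(j)}(\vartheta)}{j!}+1_{j=J}\,\nu^*c_J\qquad(0\le j\le J).
\end{equation}
Then $G(\xi^*)=0$, and we claim that $DG(\xi^*)$ is invertible. For fixed $\vartheta$, the equations $G_0=\dots=G_{J-1}=0$ form an affine system for the $c_j$. It is non-singular, because by Descartes' rule of signs a non-trivial combination of $J$ distinct powers has no positive zero of order $J$. Its solution is $b(z)=b^*(z/\vartheta)$. Along this curve
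$$ G_J=\frac{(b^*)^{(J)}(1)}{J!}\bigl(\vartheta^{n+nJ/a-J}-\vartheta^{n+J}\bigr), $$
which has a simple zero at $\vartheta=1$ because $n>2a$. This proves the claim.

Fix a small closed ball $\cB$ about $\xi^*$ which $\xi\mapsto\xi-DG(\xi^*)^{-1}G(\xi)$ maps into the concentric ball of half the radius, and on which $\vartheta,\vartheta^{n/a}\in[0.9,1.1]$.

\subsection{Selection of the drop}\label{drop}

The desired size of the pulse is
$$ M(\tau):=\beta\delta^{-a}(\delta/\tau)^n. $$
Define $\gamma$ by
\begin{equation}\label{gamma}
\gamma\tau_0=nM(\tau_0/e),\qquad\text{so that}\qquad \gamma\asymp\beta\delta^\kappa L^{-d/2}.
\end{equation}
Let $\gamma_0:=\gamma$; Section \ref{scal} will use a different $\gamma_0$. In this subsection $s:=\log(\tau_0/\tau)$.

We choose a trajectory first and read off the force from it. Fix a smooth non-decreasing $h_0$, equal to $-2$ for $s\le\frac14$ and to $n$ for $s\ge\frac34$. Fix also a smooth $h_1\ge0$ of integral $1$, supported in $[\frac14,\frac34]$. Put $h:=h_0+qh_1$ and
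$$ v(s):=\frac{\gamma_0\tau_0^2}{d+1}\exp\int_0^sh,\qquad N_0(s):=-\frac{v(0)}2+\int_0^sv, $$
with $q$ chosen so that $v(1)=\gamma\tau_0$. Then $0\le q\lesssim\ell$. We have $N_0=-\gamma_0\tau^2/(2d+2)$ for $s\le\frac14$, and $v=nM$ for $s\ge\frac34$. Since $h\ge-2$, we have $v(s')\lesssim v(s)$ and $|N_0(s)|\lesssim v(s)$ whenever $0\le s'\le s$.

The function $N_0$ is an increasing diffeomorphism of $\R$. Define a smooth function $g$, up to a constant, by
$$ g'(N_0(s)):=\tau^{-2}v(s)(n-h(s)),\qquad\text{so that}\qquad \Box N_0=g'(N_0). $$
Put $\sigma_-:=N_0(\frac14)=e^{-1/2}N_0(0)<0$ and $\sigma_+:=N_0(\frac34)$. Then $g'=\gamma_0$ on $(-\infty,\sigma_-]$ and $g'=0$ on $[\sigma_+,\infty)$. Differentiating the definition of $g'$ gives, for each fixed $i\ge1$,
\begin{equation}\label{gbound}
|g^{(i)}(N_0(s)+v(s)\eta)|\lessapprox\tau^{-2}v(s)^{2-i}\qquad(0\le s\le1,\ |\eta|\le\ell^{-2}).
\end{equation}
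Indeed, the argument equals $N_0(s')$ with $|s'-s|\lesssim\ell^{-2}$, and so $v(s')\asymp v(s)$. The total variation of $g$ on $[N_0(0),\infty)$ is
\begin{equation}\label{osc}
\int_0^1\tau^{-2}v^2|n-h|\,ds\lessapprox\gamma^2.
\end{equation}

The linearised equation $\Box\psi=g''(N_0)\psi$ has the solution $\partial_tN_0$, which is a multiple of $e^svY_1$. Substituting $\psi=e^sv\eta$ therefore gives
\begin{equation}\label{conj}
-\tau^2\bigl(\Box-g''(N_0)\bigr)(e^sv\eta)=e^sv\,(\eta_{ss}+D\eta_s-\Delta\eta+d\,\eta),
\end{equation}
where $D:=2h+2-n\ge-(d+1)$. The large parameter $q$ appears only as a damping.

\begin{lemma}\label{transfer}
For $2\le j\le J$, let $\psi_j(s)Y_j$ be the solution of the linearised equation which equals $P_j$ for $s\le0$. Write $\psi_j=\tau_0^jv(0)^{-1}e^sv\eta_j$. Then $|\eta_j|+|\eta_j'|\lesssim1$ on $[0,1]$, and
$$ \eta_j=\alpha_je^{(j-1)s}+\alpha_j'e^{-(j+d)s}\qquad(s\ge1), $$
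where $\alpha_j>0$, $\alpha_j\asymp1$ and $|\alpha_j'|\lesssim1$.
\end{lemma}

\begin{proof}
We have $\eta_j=e^{-(j-1)s}$ for $s\le0$, and $\Lambda:=\eta_j'/\eta_j$ obeys
$$ \Lambda'=-\Lambda^2-D\Lambda+(j-1)(j+d). $$
The right side equals $(j-1)(D+d+1)\ge0$ at $\Lambda=-(j-1)$, and $-(j+d)(D+d+1)\le0$ at $\Lambda=j+d$. So $\Lambda$ stays between these two values, and $\eta_j$ is positive and comparable to $1$ on $[0,1]$. For $s\ge1$ we have $D=d+1$. This gives the formula, with $\alpha_je^{j-1}=(\Lambda(1)+j+d)\eta_j(1)/(2j+d-1)$.
\end{proof}

\subsection{Selection of the scales}

Put
\begin{equation}\label{nudef}
\nu_j:=\frac{v(0)}{n\alpha_jm_jL^j}\qquad(2\le j\le J).
\end{equation}
Let $L_0:=\delta^{(\kappa+1)/(J-1+d/2)}$. The exponent lies in $(0,1)$, since $\kappa+1<d/2$. For $L_0/\ell\le L\le L_0\ell$, the number $\nu_J$ is continuous in $L$, and \eqref{gamma} gives $\nu_J\asymp\gamma\tau_0^2L^{-J}\asymp(L_0/L)^{J-1+d/2}$. We can therefore fix $L\asymp L_0$ so that
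\begin{equation}\label{scales}
\nu_J=\nu^*,\qquad L^J\asymp\gamma\tau_0^2\asymp v(0),\qquad \nu_j\asymp L^{J-j}.
\end{equation}
Now $\gamma\asymp\delta^{(\kappa(J-1)-d/2)/(J-1+d/2)}$, which is negligible by \eqref{Jk}. This is the essential use of supercriticality. The reflection will take place at $\tau\asymp\tau_1$, where
$$ T:=\rho^{1/n},\qquad \tau_1:=\delta/T. $$

\subsection{Selection of $F$}

Write $u=(Z,N)$. Normalise $g$ so that $g(\sigma)=\gamma(1+\sigma)$ for $\sigma\le\sigma_-$. By \eqref{osc}, $g$ is positive and comparable to $\gamma$ on $[-\frac12,\infty)$. Let $0\le\chi\le1$ be a fixed smooth function of $N/Z$, equal to $1$ for $|N/Z|\le\frac14$ and to $0$ for $|N/Z|\ge\frac12$. Put
$$ F_{\rm low}(u):=\chi|Z|^{p+1}g(N/Z)+(1-\chi)\gamma|u|^{p+1}. $$
Given $\xi\in\cB$, use Proposition \ref{wallprop}(ii) to choose $\varphi=O(\rho)$, continuously in $\xi$, with
\begin{equation}\label{tilt}
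B\cdot\be_2=\rho c_0.
\end{equation}
Our potential is
$$ F(u):=F_{\rm low}(u)+T^{-p_0}\bigl(F_\varphi(u)+F_\varphi(-u)\bigr). $$
It is even, defocusing and homogeneous of order $p+1$. It has one drop near $\be_1$ and one near $-\be_1$.

During one cycle it is convenient to remove the second drop. Let $F^\flat_{\rm low}$ be $F_{\rm low}$ with $g(\sigma)$ replaced by $\gamma(1+\sigma)$ in the half-plane $Z<0$, and put
$$ F^\flat:=F^\flat_{\rm low}+T^{-p_0}F_\varphi,\qquad F_{\rm lin}(u):=\gamma(Z^{p+1}+Z^pN). $$
Then $F^\flat(u)=F_{\rm lin}(-u)$ at angles near $\pi$. For some constant $c>0$,
\begin{equation}\label{agree}
F=F^\flat\quad\text{at polar angles in }[-c,\ \pi+\arctan\sigma_-].
\end{equation}
Away from the sector $\{Z>0,\ \sigma_-\le N/Z\le\sigma_+\}$, every derivative of $F^\flat_{\rm low}$ is $O(\gamma)$ on the unit circle.

\section{Following the field through one cycle}\label{cycle}

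A \emph{state} is a triple $(\xi,z,r)$. Here $\xi\in\cB$, $z=(z_1,\dots,z_J)\in[-C_0,C_0]^J$, and $r$ is a radial $\R^2$-valued pair of Cauchy data on $\Sigma(\tau_0)$ with
\begin{equation}\label{rbound}
\|r\|_\cH\le L^{1/2}v(0).
\end{equation}
The constant $C_0$ depends only on $d,p,J$ and is chosen in Section \ref{close}. Put
\begin{equation}\label{Qdef}
Q_0:=Q_1:=0,\qquad Q_j:=\rho\nu_jc_j\quad(2\le j\le J).
\end{equation}
To a state we attach the Cauchy data on $\Sigma(\tau_0)$ of
\begin{equation}\label{data}
\Bigl(1+\sum_{j=1}^Jz_jP_j\Bigr)\be_1+\sum_{j=2}^JQ_jP_j\,\be_2-\frac{\tau^2}{2d+2}\nabla F_{\rm lin}(\be_1),
\end{equation}
with $r$ added.

\begin{proposition}\label{onecycle}
For small $\delta$, these data give a radial, nowhere vanishing solution $u=(Z,N)$ of $\Box u=\nabla F^\flat(u)$ on $\cD$, with $\|u\|_\cH$ finite on every slice. Put $\tau_\sharp:=\tau_1e^{-s_\sharp}$. For $\tau\ge\tau_\sharp$ the polar angle of $u$ lies in $[-o(1),\pi-c]$, for a constant $c>0$. For $\delta/3\le\tau\le\tau_\sharp$, with $b$ as in \eqref{bdef},
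\begin{equation}\label{out}
\delta^aZ=-(\delta/\tau)^n+O(\rho),\qquad \delta^aN=\rho\,(\cW b)(X/\delta)+\tO(\rho^2).
\end{equation}
All bounds are uniform in the state.
\end{proposition}

\begin{proof}
By the local theory, the solution continues as long as $\|u\|_\cH$ stays bounded and $u$ stays away from zero. We use a continuity argument on each of three intervals.

\emph{Step 1: the drop.} Let $s=\log(\tau_0/\tau)\in[0,1]$. Write $N=N_0+e^sv\eta$, and put
$$ \bar Z:=1+\sum_{j=1}^Jz_jP_j,\qquad \bar\eta:=\sum_{j=2}^J\frac{Q_j\tau_0^j}{v(0)}\eta_jY_j. $$
By \eqref{sizes}, \eqref{nudef} and Lemma \ref{transfer}, $\bar Z=1+O(L)$ and $\bar\eta=O(\rho)$. At $s=0$ we have $Z-\bar Z=O(\gamma\tau_0^2)$ and $\eta-\bar\eta=O(L^{1/2})$.

Assume that $\|Z-\bar Z\|_\cH\le L$ and $\|\eta-\bar\eta\|_\cH\le\rho$. Since $|N_0|\lesssim v$, the ratio $\sigma:=N/Z$ equals $N_0+v(e^s\eta+O(L))$, with the error measured in $\|\cdot\|_k$. In this range the equations are
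$$ \Box N=Z^pg'(\sigma),\qquad \Box Z=Z^p\bigl((p+1)g(\sigma)-\sigma g'(\sigma)\bigr). $$
Taylor's formula and \eqref{gbound} give
\begin{gather*}
\tau^2\|Z^pg'(\sigma)-g'(N_0)-g''(N_0)e^sv\eta\|_k\lessapprox v(\rho^2+L),\\
\tau^2\|\Box Z\|_k\lessapprox\gamma\tau_0^2.
\end{gather*}
Apply Lemma \ref{linear}(ii) to $\eta-\bar\eta$, using \eqref{conj}, and Lemma \ref{linear}(i) to $Z-\bar Z$. We obtain
\begin{equation}\label{step1}
\eta-\bar\eta=\tO(\rho^2),\qquad Z-\bar Z=\tO(\gamma\tau_0^2),
\end{equation}
which improves the assumption.

\emph{Step 2: focusing.} Define $\tau_2$ by $M(\tau_2)=\delta^{-a/2}$, and let $\tau_2\le\tau\le\tau_0/e$. Here
$$ \bar u:=\bar Z\be_1+\Bigl(N_0+\sum_{j=2}^JQ_j\psi_jY_j\Bigr)\be_2 $$
is a free wave, and the sum in it is $O(\rho M)$. Lemma \ref{transfer}, the definitions \eqref{nudef} and \eqref{Qdef}, and $\tau_0^2=L\delta$ give
\begin{equation}\label{pulse}
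\bar u=M\Bigl(1+\rho\sum_{j=2}^J\frac{c_j}{m_j}(\delta/\tau)^jY_j\Bigr)\be_2+O(1).
\end{equation}
At $\tau=\tau_0/e$ we have $M\asymp\gamma\tau_0$, so $u-\bar u=\tO(\rho^2M)$ by \eqref{step1}.

Assume that $\|u-\bar u\|_\cH\le\rho M$. When $M\le1$ we have $Z=1+O(\rho)$ and $N_0-\sigma_+\gtrsim M$, so $N/Z>\sigma_+$. When $M\ge1$ the angle of $u$ lies in $[\pi/5,\pi/2+o(1)]$. In both cases $u$ has passed the drop. The wall can contribute only if $M\gtrsim1$. Hence
$$ \frac{\tau^2\|\nabla F^\flat(u)\|_{k-1}}M\lesssim\frac{\gamma\tau^2}M+T^{-p_0}\tau^2M^{p-1}\lesssim\tau_0+(\tau_1/\tau_2)^{p_0}. $$
This is negligible, since $(\tau_1/\tau_2)^n=\delta^{a/2}/(\beta\rho)$. Lemma \ref{linear}(i) with $V=0$ now gives $u-\bar u=\tO(\rho^2M)$ down to $\tau_2$. On that last slice the term $O(1)$ in \eqref{pulse} can be absorbed in the error.

\emph{Step 3: reflection.} For $\delta/3\le\tau\le\tau_2$ we use $s:=\log(\tau_1/\tau)$, so that $Te^s=\delta/\tau$. The function $\tilde u:=\delta^a\rho^{-1}u$ solves
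$$ \tilde u_{ss}-n\tilde u_s-\Delta\tilde u=-e^{-2s}\bigl(\nabla F_\varphi(\tilde u)+T^{p_0}\nabla F_{\rm low}^\flat(\tilde u)\bigr). $$
Write
$$ \tilde u=U+\rho\sum_{j=2}^J\frac{c_j}{m_j}T^j\Psi_jY_j+f. $$
The sum is $O(\rho e^{ns})$ by \eqref{sizes}. At $\tau_2$ the quantity $e^{p_0s}$ is negligible, so Step 2 gives $f=\tO(\rho^2e^{ns})$ there.

Assume that $\|f\|_\cH\le\rho e^{ns}$. Then $\tilde u=U+O(\rho e^{ns})$, so the angle of $\tilde u$ is within $O(\rho)$ of that of $U$. The error $f$ solves the equation of Lemma \ref{linear}(i) with $V=e^{-2s}\nabla^2F_\varphi(U)$ and
$$ e^{-ns}\|E\|_{k-1}\lesssim\rho^2e^{p_0s}1_{s\le s_\sharp}+\gamma(Te^s)^{p_0}\lesssim\rho^2. $$
The first term is the quadratic remainder of $\nabla F_\varphi$, and the second comes from $F^\flat_{\rm low}$. Thus $f=\tO(\rho^2e^{ns})$ throughout.

The statement about the angle follows from the three steps. For $s\ge s_\sharp$ we insert the formulae of Proposition \ref{wallprop}(i). On these slices $T^je^{-js}Y_j=O(1)$, and $\rho e^{ns}=(\delta/\tau)^n\lesssim1$. So
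$$ \delta^au=\rho A+B(\delta/\tau)^n+\rho\sum_{j=2}^J\frac{c_j}{m_j}B_j(\delta/\tau)^{n+j}Y_j+\tO(\rho^2). $$
Since $\varphi=O(\rho)$, \eqref{out} follows from \eqref{modes}, \eqref{tilt} and Proposition \ref{wallprop}(ii).
\end{proof}

\section{Closing the cycle}\label{close}

\subsection{The new state}\label{new}

The new vertex is $(-\vartheta\delta,0)$. Define $\mu$ by $\mu^a|Z(-\vartheta\delta,0)|=1$. By \eqref{out}, $\mu=\varpi\delta$ with $\varpi=\vartheta^{n/a}+O(\rho)$. Put
$$ \cA X:=(-\vartheta\delta,0)+\mu X,\qquad \hat u(X)=(\hat Z,\hat N):=-\mu^au(\cA X). $$
On the ball $|X|\le1/10$ we have $\Box\hat u=\nabla F_{\rm lin}(\hat u)$. Using this equation to bound the higher time derivatives, we deduce from \eqref{out} that, in the $H^k$ norm on this ball,
\begin{equation}\label{hat}
\begin{gathered}
\hat Z=\varpi^a\cW[z^{-n}](\cA X/\delta)+O(\rho),\qquad \Box\hat u=O(\gamma),\\
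\hat N=-\rho\varpi^a(\cW b)(\cA X/\delta)+\tO(\rho^2).
\end{gathered}
\end{equation}

Every polynomial is uniquely the sum of a polynomial free wave and $\tau^2$ times a polynomial. This is the usual harmonic decomposition, with $t$ replaced by $it$. So the Taylor polynomial of $\hat u$ of degree $J$ at the origin has the form
\begin{equation}\label{decomp}
\sum_{j=0}^J(\hat z_j\be_1+\hat Q_j\be_2)P_j+\tau^2\Pi,\qquad \hat z_0=1.
\end{equation}
The polynomial $\Pi$ depends linearly on the Taylor polynomial of $\Box\hat u$ of degree $J-2$. Its coefficients are therefore $O(\gamma)$, and $\Pi(0)=-\Box\hat u(0)/(2d+2)$.

Restrict \eqref{hat} and \eqref{decomp} to the time axis. For small $\delta$ we find $|\hat z_j|\le C_0$ with $C_0$ depending only on $d,p,J$; this fixes $C_0$. We also find
$$ \hat Q_j=-\rho\varpi^{a+j}b^{(j)}(\vartheta)/j!+\tO(\rho^2). $$
By \eqref{Gdef}, \eqref{scales} and \eqref{Qdef}, this gives
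\begin{equation}\label{mismatch}
\rho^{-1}(Q_j-\hat Q_j)=G_j(\xi)+o(1)\qquad(0\le j\le J).
\end{equation}

Let $\hat r$ be the Cauchy data on $\Sigma(\tau_0)$ of
$$ \hat u-\sum_{j=0}^J(\hat z_j\be_1+\hat Q_j\be_2)P_j-\tau^2\Pi(0). $$
This function is $\tau^2(\Pi-\Pi(0))$ plus the Taylor remainder. By Lemma \ref{taylor} and \eqref{scales},
$$ \|\hat r\|_\cH\lesssim\gamma\tau_0^2L+L^{J+1}\lesssim Lv(0). $$
So $\hat r$ obeys \eqref{rbound}.

\subsection{The fixed point}\label{fixed}

Give $r$ the topology of $H^{k-1}\times H^{k-2}(\Sigma(\tau_0))$. The set of states is then compact and convex. By \eqref{mismatch} and the choice of $\cB$, the map
$$ (\xi,z,r)\mapsto\bigl(\xi-\rho^{-1}DG(\xi^*)^{-1}(Q-\hat Q),\ \hat z,\ \hat r\bigr) $$
sends this set to itself when $\delta$ is small. For fixed $\delta$ it is continuous. Indeed, the solutions are bounded in $H^k(\cD)$, so compactness and uniqueness show that they depend continuously on the state in $C^{J+1}(\cD)$. Continuity of $\hat r$ then follows from its bound in $\cH$.

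Schauder's theorem gives a fixed point. At it we have $\hat Q=Q$, $\hat z=z$ and $\hat r=r$. Since $\xi^*$ is the only zero of $G$ in $\cB$, \eqref{mismatch} also gives $\xi=\xi^*+o(1)$. As $\hat Q_0=0$, we have $\hat u(0)=\be_1$, and so $\Pi(0)=-\nabla F_{\rm lin}(\be_1)/(2d+2)$. Comparing with \eqref{data}, we conclude that
\begin{equation}\label{match}
\hat u\text{ and }u\text{ have the same Cauchy data on }\Sigma(\tau_0).
\end{equation}

\subsection{Restoring the second drop}\label{restore}

The map $\cA$ is a contraction towards $X_\infty:=(-\vartheta\delta/(1-\mu),0)$. Consider the compact set
$$ \Omega:=\{X\in X_\infty+\Gamma:\ \tau(X)\le\tau_0\le\tau(\cA^{-1}X)\}. $$
Apart from its face $\tau=\tau_0$, it lies in the interior of $\cD$. We must check that $u$ does not reach the second drop in $\Omega$.

\begin{lemma}\label{nocross}
At the fixed point, $F=F^\flat$ in a neighbourhood of $u(\Omega)$.
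\end{lemma}

\begin{proof}
We use \eqref{agree}. Points with $\tau\ge\tau_\sharp$ are covered by Proposition \ref{onecycle}. Write any other point of $\Omega$ as $\cA X$, where $X\in\Gamma$ and $\tau(X)\ge\tau_0$. Let $\eps>0$ be a small constant.

Suppose $|X|\ge\eps$. The number $(\cW b)(\cA X/\delta)$ is the average over $\omega$ of $b(\vartheta+\varpi(-t+x\cdot\omega))$. All these arguments are at least $1-o(1)$, and half of them are at least $1+\eps/2$. Also $b=b^*+o(1)$ uniformly on $[\frac12,\infty)$. Since $b^*$ is increasing and $b^*(1)=0$, the average is at least some $c(\eps)>0$. By \eqref{out}, $N/|u|\gtrsim_\eps\rho$, which is much larger than $|\sigma_-|$.

Suppose $|X|\le\eps$. By \eqref{hat} and \eqref{decomp},
$$ \hat N=\sum_{j=2}^JQ_jP_j+O(\rho|t|^{J+1})-(1+O(\eps))\frac{\gamma\tau^2}{2d+2} $$
pointwise. Since $c_J^*<0$, we have $Q_JP_J\le-c\rho|t|^J$. For $j<J$ we have $|Q_jP_j|\lesssim\rho L^{J-j}|t|^j$. If $\eps$ is small, Young's inequality bounds the first two terms from above by $C\rho L^J\lesssim\rho\gamma\tau_0^2$. As $\hat Z=1+O(\eps)$ and $\tau\ge\tau_0$, we get
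$$ \hat N/\hat Z\le0.9\,N_0(0)<e^{-1/2}N_0(0)=\sigma_-. $$
In both cases the angle of $u$ is strictly less than $\pi+\arctan\sigma_-$.
\end{proof}

Along each orbit of $\cA^{-1}$ in $X_\infty+\Gamma$, the function $\tau^2=(-t-|x|)(-t+|x|)$ increases strictly, from the limit $\tau(X_\infty)^2<\tau_0^2$ to $+\infty$. So the sets $\cA^i\Omega$, $i\in\mathbb Z$, tile $X_\infty+\Gamma$. Extend $u$ from a neighbourhood of $\Omega$ by the rule $u(\cA X)=-\mu^{-a}u(X)$. Near $\Sigma(\tau_0)$ both $u$ and $\hat u$ solve the equation with potential $F_{\rm lin}$. By \eqref{match} and uniqueness, adjacent pieces therefore agree near their common face.

Since $F$ is even and homogeneous, Lemma \ref{nocross} shows that we obtain a nowhere vanishing radial $H^k_{\rm loc}$ solution of \eqref{nlw} on an $\cA$-invariant neighbourhood of $X_\infty+\Gamma$. By compactness of $\Omega$, this neighbourhood contains a wider cone. Translating $X_\infty$ to the origin proves Theorem \ref{main-3}, and hence Theorems \ref{main-2} and \ref{main}.

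\section{The scalar case}\label{scal}

To prove Theorem \ref{scalar} we run the same cycle, with the wall replaced by a slope on which the pulse comes to rest. A solution in dimension $d$ is also a solution in every higher dimension. We may thus take the least $d\ge3$ with $\kappa>0$, so that $\kappa\le\frac12$. Put $\lambda:=\delta^{-a}$. By the arguments of Section \ref{reduct}, it suffices to find a smooth positive $F$ on $(0,\infty)$ obeying \eqref{homog} for this $\lambda$, and a positive $H^k_{\rm loc}$ solution with $u(\delta X)=\lambda u(X)$ on a cone wider than $\Gamma$.

\subsection{Selection of the profile and the scales}

Keep $J$, $k$ and $\rho$. The parameter is now $\xi=(A,(c_j)_{j\in\cJ})\in\R^{J+1}$, and
$$ b(z):=A+1-2z+\sum_{j\in\cJ}c_jz^{-n-j},\qquad G_j(\xi):=\frac{b^{(j)}(1)}{j!}\quad(0\le j\le J). $$
By Descartes' rule the affine map $G$ is invertible. Let $\xi^*$ be its zero, $b^*$ the corresponding function, and $\cB$ the closed unit ball about $\xi^*$. The function $b^*$ has $J+2$ terms and a zero of order at least $J+1$ at $z=1$. By the same rule, the order is exactly $J+1$, there is no other positive zero, and the coefficients alternate in sign. Hence $b^*<0$ on $(1,\infty)$, $(b^*)^{(J+1)}(1)<0$, and, as $J$ is odd, $c_J^*<0$.

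Set
\begin{gather*}
T:=\rho^{1/(n+2)},\qquad \tau_1:=\delta/T,\qquad \beta:=T^{-n},\\
L:=\delta^{1/(J-1)},\qquad \gamma_0:=(2d+2)T^2.
\end{gather*}
Then $L^J=\tau_0^2$. Define $M$, $\gamma$, $v$, $N_0$ and $g$ as in Section \ref{drop}, now with $g=0$ on $[\sigma_+,\infty)$. By \eqref{Jk} and \eqref{gamma}, $\gamma$ is negligible. Since $\kappa\le\frac12$ we have $\gamma\ge\tau_0$, so $v(1)/v(0)=\gamma/(2T^2\tau_0)$ is large and again $0\le q\lesssim\ell$. Thus all of Section \ref{drop} applies, with $N_0=-T^2\tau^2$ before the drop.

\subsection{Selection of $F$}

Fix a smooth $U$ with $U'>0$ and $U''\le nU'$, equal to $e^{ns}$ for $s\le-1$ and to $1-e^{-2s}$ for $s\ge1$. To obtain it, interpolate $e^{-ns}U'$ monotonically on $[-1,1]$. The integral of $U'$ over this interval can be given any value in $[\frac12,1]$, including the required value $1-e^{-2}-e^{-n}$.

Let $\chi$ be smooth, with $\chi=0$ for $s\le1$ and $\chi=1$ for $s\ge2$, and put
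$$ U_\xi:=U+\chi\cdot(T^2A+\rho c_0e^{ns}). $$
Define $\Phi$ by $\Phi(0)=0$, by $\Phi'(U_\xi(s)):=e^{2s}(nU_\xi'-U_\xi'')$ for $s\le3$, and by $\Phi':=2d+2$ on $[U_\xi(2),\infty)$. These definitions agree on the overlap. For small $\delta$ the function $\Phi$ is smooth and non-decreasing, and it vanishes on $[0,e^{-n}]$. For $e^s\le3/T$ we have $U_\xi''-nU_\xi'=-e^{-2s}\Phi'(U_\xi)$.

Let $\Psi_j$ solve $\Psi_j''-n\Psi_j'-\lambda_j\Psi_j=-e^{-2s}\Phi''(U_\xi)\Psi_j$, with $\Psi_j=e^{(n+j)s}$ for $s\le-1$. For $s\ge2$,
$$ \Psi_j=(m_j+O(T^2))e^{(n+j)s}+O(1)e^{-js}, $$
where $m_j$ is the coefficient obtained with $U$ in place of $U_\xi$. We claim that $m_j>0$ for $j\ge2$. For the trajectory $U$, the positive function $\Psi:=e^sU'$ solves the equation with $j=1$, and $\eta:=\Psi_j/\Psi$ obeys
$$ (e^{-ns}\Psi^2\eta')'=(\lambda_j-\lambda_1)e^{-ns}\Psi^2\eta. $$
So $\eta$ stays positive and increasing. Then $\Psi_j\gtrsim e^{-s}$ for large $s$, which proves the claim.

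Put
$$ F^\flat(u):=K+g(u-1)+\lambda^{p+1}T^2\Phi(u/\lambda). $$
On $[1-e^{-5},1+\sigma_-]$, both $F^\flat(u)$ and $\lambda^{-p-1}F^\flat(\lambda u)$ are affine with slope $\gamma_0$. Choose the constant $K$ so that they agree:
$$ (1-\lambda^{-p-1})K=T^2\Phi(1+\sigma_-)-g(\sigma_-). $$
By \eqref{osc}, $K\asymp T^2$ and $F^\flat>0$ on $[1+\sigma_-,\infty)$. So there is a smooth positive $F$ on $(0,\infty)$, obeying \eqref{homog} for our $\lambda$, with $F=F^\flat$ on $[1-e^{-5},\lambda(1+\sigma_-)]$.

\subsection{The cycle}

A state is now a pair $(\xi,r)$, with $\xi\in\cB$ and $r$ scalar, radial and obeying \eqref{rbound}. Define $Q_j$ by \eqref{nudef} and \eqref{Qdef}; now $\nu_j\asymp T^2L^{J-j}$. We solve $\Box u=(F^\flat)'(u)$ on $\cD$, with the data of $1-T^2\tau^2+\sum Q_jP_j$ plus $r$.

Step 1 of Proposition \ref{onecycle} applies to $N:=u-1$ with $Z\equiv1$. In Step 2 the assumption $\|u-\bar u\|_\cH\le\rho M$ gives $1+\sigma_+<u<e^{-n}\lambda$, so the equation is exactly free. In Step 3 we write
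$$ \delta^au=U_\xi+\rho\sum_{j=2}^J\frac{c_j}{m_j}T^j\Psi_jY_j+f. $$
If $\|f\|_\cH\le\rho e^{ns}$, then $\delta^au-U_\xi=O(\rho e^{ns})=O(T^2)$. The linearised potential and the quadratic remainder therefore vanish unless $-2\le s\le3$. As before, $f=\tO(\rho^2e^{ns})$. It follows that $1-o(1)\le u\le(1-e^{-7})\lambda$ for $\tau\ge\tau_1e^{-3}$, while for smaller $\tau$
$$ \delta^au=1+T^2\Bigl(A-\frac{\tau^2}{\delta^2}+\sum_{j\in\cJ}c_j(\delta/\tau)^{n+j}Y_j+o(1)\Bigr). $$

Put $\cA X:=(-\delta,0)+\delta X$ and $\hat u(X):=\delta^au(\cA X)$. Since $\tau(\cA X)^2/\delta^2=\tau^2+1-2t$, the last formula becomes
$$ \hat u=1-T^2\tau^2+T^2H,\qquad H=(\cW b)(\cA X/\delta)+o(1). $$
Here $H$ is an exact free wave, and the error is $o(1)$ both uniformly and in $H^k(|X|\le1/10)$. Write the Taylor polynomial of $T^2H$ of degree $J$ as $\sum\hat Q_jP_j$, and let $\hat r$ be the Cauchy data of the remainder on $\Sigma(\tau_0)$. Then
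$$ T^{-2}(\hat Q_j-Q_j)=G_j(\xi)+o(1),\qquad \|\hat r\|_\cH\lesssim T^2L^{J+1}\asymp Lv(0), $$
the latter by Lemma \ref{taylor}. As in Section \ref{fixed}, the map
$$ (\xi,r)\mapsto\bigl(\xi-T^{-2}(DG)^{-1}(\hat Q-Q),\ \hat r\bigr) $$
has a fixed point. At it, \eqref{match} holds and $\xi=\xi^*+o(1)$.

It remains to prove the analogue of Lemma \ref{nocross}, namely that $\hat u(X)<1+\sigma_-$ when $\cA X\in\Omega$ and $\tau(\cA X)\le\tau_1e^{-3}$. If $|X|\ge\eps$ then $H<0$, by averaging $b^*$ as in that lemma. If $|X|\le\eps$ then
$$ H=T^{-2}\sum_{j=2}^JQ_jP_j+\Bigl(\frac{(b^*)^{(J+1)}(1)}{(J+1)!}+o(1)\Bigr)P_{J+1}+O(|t|^{J+2}). $$
For small $\eps$ the last two terms have negative sum. Since $c_J^*<0$, Young's inequality bounds the first from above by $C\rho L^J=C\rho\tau_0^2$. In both cases
$$ \hat u-1\le-(1-o(1))T^2\tau_0^2<\sigma_-. $$
So $F=F^\flat$ near $u(\Omega)$. The gluing of Section \ref{restore}, with $\vartheta=1$, $\mu=\delta$ and the rule $u(\cA X)=\lambda u(X)$, gives the required solution. This proves Theorem \ref{scalar}.

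\end{document}
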